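\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}
\begin{document}

\title{A finite completion of the modified gravity with a quadratic Riemann tensor term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study gravity with a symmetric connection independent of the metric and a
Lagrangian that contains no partial derivatives of the metric. It has been argued that
such a theory becomes renormalizable when a Yang-Mills-like term quadratic in the
Riemann tensor is added to the Einstein term. We show that this fails when the theory is coupled to
$N\geq2$ scalar fields, for all $N$ with at most one exception, and that other functions of the
undifferentiated curvature do not repair it. We then show that, with a nonzero
cosmological constant, the theory can be completed to one that is ultraviolet finite at
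every loop order, with any number of scalars or none. The completed Lagrangian is local,
is polynomial in the curvature and its covariant derivatives, and still contains no partial derivatives of
the metric. The metric is an auxiliary field, so the connection is the only
gravitational field in the loops. Every vacuum solution of General Relativity with the same
cosmological constant remains an exact solution. Unitarity is not claimed.
\end{abstract}

\section{INTRODUCTION.}

The General Theory of Relativity (GTR) has the action
\begin{equation}
S_{\text{GR}}=\int\sqrt{g}\left(M^{2}R+\mathcal{L}_{\text{M}}\right)d^{4}x,\qquad
M^{2}=\frac{1}{16\pi G},\label{gr}
\end{equation}
and with scalar matter it fails to be renormalizable already at one loop.\cite{tHV} We
use Euclidean signature, with weight $e^{S}$ in the path integral, and dimensional
regularization with $d=4-\epsilon$. Matter will consist of $N$ real scalars, with
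$\mathcal{L}_{\text{M}}=-\frac12g^{\mu\nu}\partial_{\mu}\phi^{A}\partial_{\nu}\phi^{A}$.

When the connection is Levi-Civita, the remedies are known. Terms quadratic in the
curvature make the theory renormalizable,\cite{Stelle} terms with more derivatives make it
super-renormalizable,\cite{ALS} and the remaining one-loop divergences can be
cancelled by suitably chosen vertices.\cite{MR} All of these constructions put
many derivatives on the metric.

A different proposal is to take a symmetric connection $\Gamma$ as an independent field, with
\[
R^{\rho}{}_{\sigma\mu\nu}=\partial_{\mu}\Gamma^{\rho}{}_{\nu\sigma}
-\partial_{\nu}\Gamma^{\rho}{}_{\mu\sigma}
+\Gamma^{\rho}{}_{\mu\lambda}\Gamma^{\lambda}{}_{\nu\sigma}
-\Gamma^{\rho}{}_{\nu\lambda}\Gamma^{\lambda}{}_{\mu\sigma},
\]
$R_{\sigma\nu}=R^{\rho}{}_{\sigma\rho\nu}$ and $R=g^{\sigma\nu}R_{\sigma\nu}$, and to
let the metric appear only undifferentiated. Chaves\cite{Chaves} considered
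\begin{equation}
S_{\text{mod}}=\int\sqrt{g}\left(\frac14R^{\rho}{}_{\sigma\mu\nu}R^{\sigma}{}_{\rho}{}^{\mu\nu}
+M^{2}R+\mathcal{L}_{\text{M}}\right)d^{4}x.\label{mod}
\end{equation}
He argued that the metric then has no propagator, and that the theory should inherit the
renormalizability of Yang-Mills theory. \'Alvarez, Anero and
Gonz\'alez-Mart\'in\cite{AAG} later proposed the general first-order quadratic action as a
candidate for a renormalizable theory.

To our knowledge, no action of this kind has been shown to be renormalizable to all orders. The
argument of Lee and Ne'eman\cite{LN} concerns a theory with derivatives of the metric. One-loop
calculations with an independent connection have found off-shell counterterms outside the original
action.\cite{MP,BM} For the Palatini $R^{2}$ theory there is a closure result on shell, but it
assumes a restricted set of counterterms.\cite{Coumbe} There are also the purely affine
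theories, in which a metric is built from the Ricci tensor.\cite{Eddington,Kijowski}
Renormalizability has been suggested for some affine models as well, on grounds of power
counting.\cite{affine}

We shall see that (\ref{mod}) does not do what was hoped, but that a completion of it does. To write the completion,
fix a cosmological constant $\Lambda\neq0$ and define
\begin{equation}
q_{\mu\nu}=\frac{1}{\Lambda}\left(R_{(\mu\nu)}
-\frac{1}{2M^{2}}\partial_{\mu}\phi^{A}\partial_{\nu}\phi^{A}\right).\label{q}
\end{equation}
This tensor depends only on $\Phi=(\Gamma,\phi)$. Let $\nabla$ be the covariant derivative of $\Gamma$, and put
\[
D_{k}=g^{\alpha_{1}\beta_{1}}\cdots g^{\alpha_{k}\beta_{k}}\,
\nabla_{\alpha_{1}}\nabla_{\beta_{1}}\cdots\nabla_{\alpha_{k}}\nabla_{\beta_{k}},
\]
with all metrics to the left of all derivatives. For $k=1,2$ define
\begin{equation}
\begin{aligned}
(X_{k})^{\rho}{}_{\mu\nu}&=g^{\alpha\beta}D_{k}\left(\nabla_{\alpha}R^{\rho}{}_{\mu\beta\nu}
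+\nabla_{\nu}R^{\rho}{}_{\alpha\beta\mu}\right),\\
(X_{k})^{A}&=g^{\alpha\beta}D_{k}\nabla_{\alpha}\partial_{\beta}\phi^{A}.
\end{aligned}\label{X}
\end{equation}
Let $|X_{k}|^{2}$ be the sum of the squared $g$-norms of these objects. With an arbitrary mass $m$, set
\begin{equation}
\mathcal{L}_{\ast}=\sqrt{g}\left[2M^{2}\Lambda
+\frac14R^{\rho}{}_{\sigma\mu\nu}R^{\sigma}{}_{\rho}{}^{\mu\nu}
-\frac{1}{2m^{10}}\left(|X_{2}|^{2}-\frac{U\,|X_{1}|^{2}}{36+N}\right)\right].\label{Lstar}
\end{equation}
Here $U$ is a definite polynomial in $g$, $g^{-1}$, the curvature, $\partial\phi$, and
the covariant derivatives of the last two. It is the heat kernel coefficient specified in
(\ref{U}) below. The completed action is
\begin{equation}
S_{\text{fin}}=\int\left[\mathcal{L}_{\ast}
+(q_{\mu\nu}-g_{\mu\nu})\frac{\partial\mathcal{L}_{\ast}}{\partial g_{\mu\nu}}\right]d^{4}x.
\label{fin}
\end{equation}

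Our main result is the following. \emph{The action (\ref{fin}) contains no partial derivatives
of the metric, and its terms of dimension at most four are those of (\ref{mod}) together with a cosmological
term. Its metric is an auxiliary field. Every Einstein metric with
$R_{\mu\nu}=\Lambda g_{\mu\nu}$ solves its field equations. For every $N\geq0$ it is
ultraviolet finite at all loop orders.}

Three known ideas enter the construction. The tensor (\ref{q}) is the metric of the affine theories of Eddington and
Kijowski.\cite{Eddington,Kijowski} The bracket in (\ref{fin}) is a Legendre-type
transformation, familiar from nonlinear gravitational Lagrangians.\cite{MFF} The use of
a vertex that enters the one-loop divergence linearly is due to Modesto and
Rachwa\l.\cite{MR} What we add is a way of combining them so that the metric drops out of the
loops, while a single term cancels every divergence, including those that involve non-metricity.

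We first explain why (\ref{mod}) needs to be completed. We then take up, in order, the role of the
metric, the low-density limit and the finiteness of (\ref{fin}).

\section{The divergences of the quadratic action.}

Consider, more generally than (\ref{mod}), the Lagrangian
$\sqrt{g}\,(f+\mathcal{L}_{\text{M}})$ with $N\geq2$. Here $f$ is any invariant analytic function of the metric and the
undifferentiated Riemann tensor, equal to $M^{2}R$ plus terms at least quadratic in the curvature, with $M^{2}\neq0$. We expand
about flat space. Below we attach to $f$ a number $\beta$, which equals $-3$ for (\ref{mod}).

\emph{If $\beta\neq0$, then for all $N$ with at most one exception the one-loop divergences
cannot be removed by field redefinitions and by $O(N)$-invariant counterterms algebraic in $g$,
$R^{\rho}{}_{\sigma\mu\nu}$ and $\partial\phi$, however many are used. Moreover, no family of
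Lagrangians $\sqrt{g}\,(f+\mathcal{L}_{\text{M}})$, whatever its values of $\beta$, is closed under
one-loop renormalization for two different values of $N$.}

To see this, take backgrounds in which only $\phi^{1}$ and $\phi^{2}$ are nonzero. Each further
scalar decouples from the other fluctuations and adds to the one-loop action the pole\cite{tHV}
\begin{equation}
-\frac{1}{16\pi^{2}\epsilon}\int\sqrt{g}\left(\frac{1}{120}C^{2}
+\frac{1}{72}\mathring{R}^{2}\right)d^{4}x,\label{scalarloop}
\end{equation}
up to total derivatives. Here $C$ and $\mathring{R}$ are the Weyl tensor and the
curvature scalar of the \emph{metric}. Field redefinitions produce terms that vanish on
solutions. So if the divergences were removable for two values of $N$, subtraction would show that
(\ref{scalarloop}) equals an allowed counterterm on all perturbative solutions. We test this on the angular average of the
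amplitude $\phi^{1}\phi^{1}\rightarrow\phi^{2}\phi^{2}$, as a function of the squared energy $s$.

In the center-of-mass frame, the averaged stress tensor of the incoming pair depends only on
$x^{4}$. It has $T_{4\mu}=0$ and $T_{ij}=\frac13T\delta_{ij}$, with $T$ a nonzero multiple of $s$. The
fields it produces are isotropic:
\[
g_{ij}=e^{2y}\delta_{ij},\quad g_{44}=e^{2z},\quad
\Gamma^{4}{}_{ij}=u\,\delta_{ij},\quad\Gamma^{i}{}_{j4}=v\,\delta^{i}_{j}.
\]
We have used the remaining diffeomorphism to set $\Gamma^{4}{}_{44}=0$. With a prime for
$d/dx^{4}$, the curvature has components
\begin{gather*}
R^{4}{}_{i4j}=(u'-uv)\delta_{ij},\qquad R^{i}{}_{44j}=(v'+v^{2})\delta^{i}_{j},\\
R^{i}{}_{jkl}=uv\,(\delta^{i}_{k}\delta_{jl}-\delta^{i}_{l}\delta_{jk}).
\end{gather*}
Hence $\sqrt{g}R=3e^{y+z}(u'+uv)-3e^{3y-z}(v'+v^{2})$, and the quadratic Lagrangian is
\begin{equation}
3M^{2}\left[(y+z)u'+(z-3y)v'+uv-v^{2}\right]+P(u',v')+yT.\label{quad}
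\end{equation}
The quadratic form $P$ comes from the part of $f$ that is quadratic in the curvature. We define
$\beta=P(-1,1)$. For (\ref{mod}), $P=3u'v'$ and so $\beta=-3$.

Varying $z$ and $y$ gives
\[
u=-v,\qquad v'=\frac{T}{12M^{2}}.
\]
The difference of the $u$ and $v$ equations gives $12M^{2}(v-y')+2\beta v''=0$. Replacing
$d^{2}/(dx^{4})^{2}$ by $s$, we find
\begin{equation}
y=\frac{T}{12M^{2}}\left(\frac1s+\frac{\beta}{6M^{2}}\right),\qquad
\mathring{R}=-6y''=-\frac{T}{2M^{2}}\left(1+\frac{\beta s}{6M^{2}}\right).\label{response}
\end{equation}
Thus the metric does have a propagator, through its mixing with the connection in
(\ref{quad}). This is the point at which the argument of \cite{Chaves} fails. The constant
term in the propagator is a contact interaction of a kind known in Palatini theories.\cite{Flanagan}

The isotropic metric is conformally flat. The contribution of (\ref{scalarloop}) to the
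averaged amplitude is therefore a nonzero multiple of
\begin{equation}
s^{2}\left(1+\frac{\beta s}{6M^{2}}\right)^{2}.\label{pole}
\end{equation}

Now consider the counterterms. A constant term is excluded, since (\ref{scalarloop}) vanishes on flat
space. The terms $R$ and $(\partial\phi)^{2}$ amount to changing $M^{2}$ and rescaling $\phi$.
They vary the tree amplitude, which by (\ref{response}) is proportional to
$s/M^{2}+\beta s^{2}/6M^{4}$. The only other terms that contribute at fourth order in $\phi$ contain two
curvatures, one curvature and two factors $\partial\phi$, or four factors $\partial\phi$. The
linearized curvature of the connection is proportional to $T$, with no further dependence on $s$,
so each of these gives a multiple of $s^{2}$. Every allowed counterterm thus gives a polynomial of
degree at most two in $s$. For $\beta\neq0$ the degree of (\ref{pole}) is four, which proves the first assertion.

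It also follows that a family closed for two values of $N$ would have $\beta=0$ throughout. Its
counterterms could not change $\beta$, so they would give only multiples of $s$. But (\ref{pole})
would then be a nonzero multiple of $s^{2}$. This proves the second assertion.

\section{The metric as an auxiliary field.}

We return to (\ref{fin}). The metric is undifferentiated in (\ref{X}) and in $U$, and it is absent from
$q$. So (\ref{fin}) contains no partial derivatives of the metric. Its integrand is $\sqrt{g}$
times a polynomial in $g$, $g^{-1}$, the curvature, $\partial\phi$ and their covariant derivatives.

Since $\partial\sqrt{g}/\partial g_{\mu\nu}=\frac12\sqrt{g}\,g^{\mu\nu}$, the first term of
(\ref{Lstar}) contributes to (\ref{fin}) the density
\begin{equation}
M^{2}\Lambda\sqrt{g}\left(2+g^{\mu\nu}q_{\mu\nu}-d\right)
=\sqrt{g}\left[M^{2}\left(R-(d-2)\Lambda\right)+\mathcal{L}_{\text{M}}\right].\label{palatini}
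\end{equation}
This is the Palatini Lagrangian of the GTR with a cosmological constant. In four dimensions the second term of (\ref{Lstar})
is invariant under rescalings of $g$, so $g_{\mu\nu}\,\partial/\partial g_{\mu\nu}$
annihilates it. It therefore contributes itself, plus a term of higher dimension that contains $q$. The
terms with $m^{-10}$ are of higher dimension too. This verifies the statement about the terms of dimension at most four.

Now change variables from $g$ to $\psi=g-q(\Phi)$, a shift with unit Jacobian. The integrand
of (\ref{fin}) is the first-order Taylor polynomial of $\mathcal{L}_{\ast}$ about $g$, evaluated at $q$.
By Taylor's theorem it equals
\begin{equation}
\mathcal{L}_{\ast}(q,\Phi)-\int_{0}^{1}t\,\psi_{\mu\nu}\psi_{\rho\sigma}
\frac{\partial^{2}\mathcal{L}_{\ast}}{\partial g_{\mu\nu}\partial g_{\rho\sigma}}(q+t\psi,\Phi)\,dt.
\label{taylor}
\end{equation}
The field $\psi$ appears without derivatives, and always at least twice. The first term
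of (\ref{Lstar}) supplies the quadratic form
\[
M^{2}\Lambda\sqrt{q}\left[\tfrac12\operatorname{Tr}(q^{-1}\psi)^{2}
-\tfrac14(\operatorname{Tr}q^{-1}\psi)^{2}\right],
\]
which is nonsingular for $d\neq2$. It is here that we need $\Lambda\neq0$. We treat the other terms
containing $\psi$ as vertices.

Classically, $\psi=0$ solves the metric equation for every $\Phi$, and we expand about this branch.
In the quantum theory, the propagator of $\psi$ does not depend on momentum. Consider a diagram with internal
$\psi$ lines and no external ones. Every vertex that meets one end of a $\psi$ line meets
at least two, so these lines contain a closed cycle. The integrand does not depend on the
momentum that circulates around this cycle, and $\int d^{d}k=0$. All such diagrams vanish.

In a diagram with external $\psi$ insertions, the $\psi$ lines must for the same reason form trees. Each tree joins at least
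two insertions, and it is supported where these coincide. Consequently, \emph{the correlation functions of
$g$ at distinct points are those of $q$, and the theory is equivalent, to all orders, to the one with
Euclidean action}
\begin{equation}
S_{E}[\Phi]=-\int\mathcal{L}_{\ast}(q(\Phi),\Phi)\,d^{d}x.\label{affineaction}
\end{equation}
The only quantum fields left are the connection and the scalars. This is the property that
was sought in \cite{Chaves}.

\section{The low-density limit of the completed action.}

Keeping only the first term of (\ref{Lstar}) gives (\ref{palatini}). The connection equation then
imposes metricity, and $g=q$ is Einstein's equation with the scalars as source. As an
order-of-magnitude estimate, the second term of (\ref{Lstar}) is smaller than the first by
$\bar{R}^{2}/M^{2}|\Lambda|$, where $\bar{R}$ is a typical curvature. At cosmological densities
this ratio is about $|\Lambda|/M^{2}$. The remaining terms carry the free factor $m^{-10}$.

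In vacuum there is an exact statement. \emph{Let $g$ be any four-dimensional metric with Ricci tensor
$\Lambda g$, let $\Gamma$ be its Levi-Civita connection, and let the $\phi^{A}$ be constant. Then all the field
equations of (\ref{fin}) hold.}

Indeed $q=g$, so by (\ref{taylor}) it is enough to check that (\ref{affineaction}) is
stationary. The first term of (\ref{Lstar}) varies by $M^{2}\sqrt{g}\,g^{\mu\nu}\delta R_{\mu\nu}$, a total
derivative. The second term varies through the curvature by a multiple of
$\nabla^{\mu}R^{\rho}{}_{\sigma\mu\nu}$, which vanishes by the contracted Bianchi identity. It
varies through $q$ by a multiple of
\[
R_{\mu\alpha\beta\gamma}R_{\nu}{}^{\alpha\beta\gamma}
-\tfrac14g_{\mu\nu}R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta},
\]
which vanishes on four-dimensional Einstein spaces.\cite{Lanczos} Finally,
$X_{1}=X_{2}=0$, because the Riemann tensor is divergence-free and the Ricci tensor is parallel. The
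remaining terms are quadratic in the $X_{k}$, so their first variation vanishes.

The proof does not depend on the signature. In particular, the Kerr-de Sitter black holes are solutions for every $m$.

\section{Finiteness of the completed Lagrangian.}

We now quantize (\ref{affineaction}). Write $\Phi=\bar{\Phi}+\eta$ with
$\eta=(a^{\rho}{}_{\mu\nu},\delta\phi^{A})$. The background $\bar{\Phi}$ need not be a solution. It
may be any smooth configuration for which $\bar{q}$ is positive definite, for example the round
sphere when $\Lambda>0$. Zero modes and infrared cutoffs change propagators by smooth kernels, and play no part
in what follows.

We fix the diffeomorphisms with a delta function imposing
\begin{equation}
(\chi\eta)^{\rho}\equiv\bar{q}^{\mu\nu}a^{\rho}{}_{\mu\nu}=0,\label{gauge}
\end{equation}
where $\bar{q}^{\mu\nu}$ is the inverse of $\bar{q}_{\mu\nu}$. This leaves $36$ of the $40$
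components of $a$, so $\eta$ has $n=36+N$ components. The ghost operator is
\begin{equation}
(Q\xi)^{\rho}=\bar{q}^{\mu\nu}\left(\nabla_{\mu}\nabla_{\nu}\xi^{\rho}
+R^{\rho}{}_{\nu\lambda\mu}\xi^{\lambda}\right).\label{ghost}
\end{equation}

Let $F$ stand for either $R^{\rho}{}_{\sigma\mu\nu}$ or $\partial\phi$. We define the
\emph{weight} of a monomial as the number of covariant derivatives that act on factors $F$.
Thus $q$ and its inverse have weight $0$, and $X_{k}$ has weight $2k+1$. The variation of $F$
contains at most one derivative of $\eta$. So, in the second variation of a term of weight $w$,
\begin{equation}
(\text{order of the operator})+(\text{weight of its coefficient})\leq w+2.\label{weight}
\end{equation}

The tensors (\ref{X}) were chosen for the form of their leading variation. To highest order in
derivatives of $a$,
\begin{align*}
\delta\left(q^{\alpha\beta}\nabla_{\alpha}R^{\rho}{}_{\mu\beta\nu}\right)
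&=\partial^{2}a^{\rho}{}_{\mu\nu}-\partial_{\nu}\partial^{\beta}a^{\rho}{}_{\beta\mu},\\
\delta\left(q^{\alpha\beta}\nabla_{\nu}R^{\rho}{}_{\alpha\beta\mu}\right)
&=\partial_{\nu}\partial^{\beta}a^{\rho}{}_{\beta\mu}
-\partial_{\mu}\partial_{\nu}\left(q^{\alpha\beta}a^{\rho}{}_{\alpha\beta}\right).
\end{align*}
The mixed terms cancel in the sum, and the last term vanishes in the gauge (\ref{gauge}). Hence
\begin{equation}
\delta X_{k}=(\partial^{2})^{k+1}\eta+\text{lower derivatives}.\label{dX}
\end{equation}
At $\eta=0$ the Hessian $H$ of $S_{E}$, restricted by (\ref{gauge}), therefore has leading symbol
$m^{-10}(p^{2})^{6}$ times the $n\times n$ unit matrix. The propagator of $\eta$ falls as $p^{-12}$ and that
of the ghosts as $p^{-2}$.

\medskip
\textit{The polynomial $U$.} Omit for the moment the term containing $U$, and consider the one-loop action
$W=\frac12\operatorname{Tr}\ln H-\operatorname{Tr}\ln Q$ at $\eta=0$. We drop the bars.

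Both operators have a leading symbol proportional to a power of $p^{2}=q^{\mu\nu}p_{\mu}p_{\nu}$. We use the following
standard fact about such operators.\cite{heat} The pole of $\operatorname{Tr}\ln$ is the
integral of a covariant polynomial, the fourth heat kernel coefficient, in the coefficients of the operator, the
curvature of $q$, and their derivatives. This polynomial is homogeneous of degree four if a derivative is given degree $1$, the
curvature degree $2$, and the coefficient of a term $j$ orders below the leading one degree $j$.

In particular, terms of order at most $7$ in $H$ do not affect the pole. This removes the first two terms of
(\ref{Lstar}), and with them all dependence on $m$. By (\ref{weight}), a coefficient of degree $j$ has
weight at most $j$. The Levi-Civita derivative of $q$ differs from $\nabla$ by terms $q^{-1}\nabla q$, of
weight one. It follows that
\begin{equation}
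\left(\tfrac12\operatorname{Tr}\ln H-\operatorname{Tr}\ln Q\right)_{\text{pole}}
=\frac{1}{16\pi^{2}\epsilon}\int\sqrt{q}\;U\,d^{d}x,\label{U}
\end{equation}
where $U$ is a polynomial in $q$, $q^{-1}$ and the $\nabla^{j}F$, of weight at most four. We regard $U$ as
a formal tensor expression with coefficients independent of $d$, and we use no identities special to four
dimensions to simplify it.

We can arrange that no factor $F$ in $U$ carries more than two derivatives. A monomial with
a factor $\nabla^{3}F$ or $\nabla^{4}F$ has at most one other derivative, and one or two integrations by parts
bring it to the required form. These are legitimate because, for a symmetric connection, the
covariant divergence of a vector density is an ordinary divergence.

Finally, we write the derivatives of $q$ in
terms of $F$ by means of (\ref{q}), and replace the undifferentiated $q$ and $q^{-1}$ by $g$ and $g^{-1}$.
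This is the polynomial $U$ of (\ref{Lstar}). The definition is not circular, since it uses only the action without $U$.

\medskip
\textit{Cancellation at one loop.} Now restore the term
\[
-\frac{1}{2nm^{10}}\int\sqrt{q}\;U\,|X_{1}|^{2}\,d^{d}x
\]
in $S_{E}$. We count the derivatives of $\eta$ in its second variation. The factor $\delta X_{1}$ contains at most four,
$\delta U$ at most three, and $\delta q$ at most one. Also $\delta^{2}U$ contains at most six and $\delta^{2}X_{1}$
at most five. So every term has order at most $7$, and does not affect the pole, with the single exception of
$U|\delta X_{1}|^{2}$.

By (\ref{dX}), this term adds $-U(p^{2})^{4}/nm^{10}$ times the unit matrix to the symbol of $H$. It
lies four orders below the leading term, so it enters the pole linearly, and only through this symbol. The ghost operator is unchanged. The
change in $W$ is
\[
-\frac12\,n\int\sqrt{q}\;\frac{U}{n}\,d^{d}x\int\frac{d^{d}p}{(2\pi)^{d}}\frac{1}{(p^{2})^{2}}
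\;\longrightarrow\;-\frac{1}{16\pi^{2}\epsilon}\int\sqrt{q}\;U\,d^{d}x,
\]
where the arrow denotes the ultraviolet pole. This cancels (\ref{U}), for every background.

\medskip
\textit{External quantum lines.} The one-loop subdiagrams of larger diagrams have external $\eta$ lines, so we need slightly more.
Their generating functional is $W$ evaluated at
$\Phi=\bar{\Phi}+\eta$, but with the gauge condition $\chi$ still built from $\bar{q}$. We now show that the
pole of $W$ does not depend on the metric used in $\chi$. The argument is the usual one for gauge
dependence,\cite{DeWitt} combined with a count of orders.

Let $\delta\Phi=K\xi$ be an infinitesimal diffeomorphism, so that $Q=\chi K$, and let $S_{E}''$ be the unrestricted Hessian.
Up to ultralocal terms, which vanish in dimensional regularization,
\[
W=\frac12\operatorname{Tr}\ln\begin{pmatrix}S_{E}''&\chi^{T}\\ \chi&0\end{pmatrix}
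-\operatorname{Tr}\ln Q.
\]
Let $\mathcal{G}$ and $\mathcal{N}$ be the two upper blocks of the inverse of this matrix. They satisfy
$\mathcal{G}S_{E}''+\mathcal{N}\chi=1$.

The propagator $\mathcal{G}$ has order $-12$ for any
positive definite metric in $\chi$. Indeed, the leading symbol of $\delta X_{2}$ vanishes only on
$a^{\rho}{}_{\mu\nu}=p_{\mu}p_{\nu}\xi^{\rho}$, $\delta\phi=0$, and such a fluctuation satisfies (\ref{gauge})
only if $\xi=0$.

Differentiating the Noether identity $S_{E}'K=0$ gives $S_{E}''K=-Z$, where $Z=S_{E}'\,\delta K/\delta\Phi$.
The operator $Z$ has order one, because the term $\partial\partial\xi$ in the
transformation of $\Gamma$ is independent of the fields. Applying $\mathcal{G}S_{E}''+\mathcal{N}\chi=1$ to $K$, we get
$\mathcal{N}=(K+\mathcal{G}Z)Q^{-1}$. Under a change of $\chi$, therefore,
\[
\delta W=\operatorname{Tr}(\delta\chi\,\mathcal{N})-\operatorname{Tr}(\delta\chi\,KQ^{-1})
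=\operatorname{Tr}\left(\delta\chi\,\mathcal{G}ZQ^{-1}\right).
\]
The last operator has order $0-12+1-2=-13$, so its trace is ultraviolet convergent. We may thus interpolate
linearly from $\bar{q}^{\mu\nu}$ to $q^{\mu\nu}(\Phi)$ in $\chi$ without changing the pole. At the
endpoint we have just shown that the pole is zero. Hence the one-loop divergences cancel for any number of
external background and $\eta$ lines.

\medskip
\textit{Higher loops.} As usual on a curved background, we expand the coefficient functions about a point and treat their variable parts as
external fields.\cite{BP} Every term of $S_{E}$ has weight at most $10$. Each quantum line that comes
from a factor $F$, including those from the expansion of $q^{-1}$ and $\sqrt{q}$, brings at most one
further derivative. So a vertex with $r$ ends of internal $\eta$ lines carries at most $10+r$ powers of
the loop momenta. By (\ref{ghost}), a ghost vertex carries at most $2$, and hence at most $2+r$.

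Take a one-particle irreducible diagram with $L$ loops, $I$ internal $\eta$ lines, $I_{c}$ internal ghost
lines, $V$ vertices without ghosts and $V_{c}$ ghost vertices. The sum of $r$ over all vertices is $2I$. The number of
open ghost lines is $\ell=V_{c}-I_{c}$, and $L-1=I-V-\ell$. The superficial degree of divergence
therefore obeys
\begin{equation}
\omega\leq4L-12I-2I_{c}+10V+2V_{c}+2I=10-6L-8\ell.\label{omega}
\end{equation}
This is negative unless $L=1$ and $\ell=0$.

We now apply the basic theorem of perturbative renormalization.\cite{BPH} It says that all ultraviolet poles
are removed by local counterterms, given at each order by the sum of the overall poles of the one-particle irreducible
diagrams, and that a diagram with $\omega<0$ has no overall pole. By (\ref{omega}), only the diagrams with
$L=1$ and $\ell=0$ can contribute. We have shown that their poles sum to zero. The counterterm action therefore
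vanishes identically, and \emph{all Green's functions of the connection, the scalars and the ghosts are ultraviolet finite at every
loop order.}

An insertion of $q$ is a vertex of weight $0$ rather than $10$. A diagram that contains one has
$\omega\leq-6L$. By Section 3, the correlation functions of the metric at distinct points are then finite as well.

\medskip
\textit{Other Lagrangians.} The explicit form (\ref{q}) was used in this section only to make $U$ a polynomial. The counting requires
only that $q$ be a smooth function of quantities of weight zero, among which we may include $\phi$. This gives a more general statement.

\emph{Let $\mathcal{L}_{0}$ be any smooth scalar density algebraic in $g$, $R^{\rho}{}_{\sigma\mu\nu}$, $\phi$ and
$\partial\phi$. Suppose that on some background $\partial\mathcal{L}_{0}/\partial g=0$ has a positive definite solution,
at which $\partial^{2}\mathcal{L}_{0}/\partial g\,\partial g$ is nonsingular. Then $\mathcal{L}_{0}$ has a
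local completion, without partial derivatives of the metric, that is finite to all orders about that background.}

To construct it, let $q(\Phi)$ be the solution given by the implicit function theorem. Define $U$ by (\ref{U}) with this $q$, and let
$\mathcal{L}_{1}$ be the part of (\ref{Lstar}) proportional to $m^{-10}$. Take
\[
\mathcal{L}_{0}+\mathcal{L}_{1}+(q_{\mu\nu}-g_{\mu\nu})\frac{\partial\mathcal{L}_{1}}{\partial g_{\mu\nu}}.
\]
This equals $(\mathcal{L}_{0}+\mathcal{L}_{1})(q,\Phi)+O(\psi^{2})$, so $\psi$ decouples as in Section 3. The term
$\mathcal{L}_{0}(q,\Phi)$ has weight zero, so it affects neither (\ref{U}) nor (\ref{omega}). The rest of the proof is unchanged.

The hypothesis holds for (\ref{mod}) with a cosmological term and $0<|\Lambda|\ll M^{2}$. On the maximally symmetric solution, the second derivative with respect to
$g$ is $M^{2}\Lambda$ times a nonsingular form, plus terms of order $\Lambda^{2}$. So (\ref{mod}) can also be
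completed using only terms proportional to $m^{-10}$, at the price of a non-polynomial $q$.

\section{Comments.}

We examined whether an independent connection and an undifferentiated metric can give a renormalizable gravity. For
Lagrangians algebraic in the curvature, with a flat vacuum and scalar matter, the answer is negative in the sense of Section 2. The metric
acquires a propagator by mixing with the connection, and matter loops then produce an on-shell divergence that
these Lagrangians cannot absorb.

With a cosmological constant and covariant derivatives of the curvature, the answer is positive. In (\ref{fin}) the metric
drops out of the loops, the vacuum solutions of the GTR survive exactly, and no counterterm is needed at any order.

These results have limits. We have not decided whether (\ref{mod}) is renormalizable without matter, and we
have not treated gauge fields or fermions. The polynomial $U$ is determined by a finite algorithm, and the proof does not need its
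coefficients, which we have not expanded. The action (\ref{fin}) contains inverse powers of $\Lambda$, so
the limit $\Lambda\rightarrow0$ is singular and the finite loop corrections need not be small. Lastly, a propagator that falls as
$p^{-12}$ has no positive spectral representation. As in the local higher-derivative metric theories, ghost states
are to be expected, and we make no claim of unitarity or of the absence of tachyons.

\end{document}
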